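\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}

\title{Extrapolating QAOA: learning large-scale schedules from logarithmically many qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schedules for the Quantum Approximate Optimization Algorithm (QAOA) are often learned on small instances and reused on large ones. Gap-informed schedules reduce this task to two hyperparameters, but their transfer has no error guarantee and the hyperparameters are still tuned on the large instance.

We transfer the whole energy landscape instead, by an explicit linear combination of the mean landscapes at several sizes up to $m$. For random QUBO, the Sherrington--Kirkpatrick model and MaxCut on random regular multigraphs, we prove that this predicts the mean energy density at every larger size with error at most $Ae^{-m/A}$. For each ensemble, $A$ depends only on a bound on the total cost angle, which may be any constant. It does not depend on the depth, the mixer angles or the target size.

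Hyperparameters that are $\varepsilon$-optimal at the target size can therefore be learned on $O(\log(1/\varepsilon))$ qubits, in classical time polynomial in $1/\varepsilon$, without running a circuit of the target size. In the Sherrington--Kirkpatrick model, reusing the landscape of a single size has error of order $1/m$, and every linear rule needs $\Omega(\log(1/\varepsilon)/\log\log(1/\varepsilon))$ qubits.
\end{abstract}

\section{Introduction}

The Quantum Approximate Optimization Algorithm (QAOA) \cite{fgg} alternates a problem Hamiltonian with a mixer, and its output depends on the $2p$ angles of its $p$ layers. Tuning them on a large instance is expensive and can be obstructed by barren plateaus \cite{larocca}. This has motivated methods that do most of the work on instances small enough to simulate.

Nzongani, Laplace Mermoud and Braida \cite{source} learn a spectral gap profile on $10$ qubits and turn it into a schedule with two hyperparameters, which they optimize on each $20$-qubit target. McDowall, Georgopoulos and Wallden \cite{sgir} develop a related gap-informed ramp. Dehn et al.\ \cite{dehn} extrapolate optimal ramp parameters from subinstances of several sizes. The support for these methods is numerical, and it leaves open how large the training instances must be for a given accuracy.

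Rigorous work has mostly concerned fixed depth. There the objective concentrates \cite{brandao,fggz}, and its infinite-size limit has exact formulas whose cost is exponential in $p$ \cite{fggz,basso}. A spin-boson mapping makes this limit numerically accessible and gives loose finite-size bounds \cite{decoupling}. Corrections in powers of $1/n$ for spin glasses are studied in \cite{finite}. Bounds uniform in $p$ are proved in \cite{boulebnane} for the Sherrington--Kirkpatrick (SK) model, with angles below an absolute threshold. For classical simulation at constant time, cluster expansions have a cost polynomial in $1/\varepsilon$ on bounded-degree graphs \cite{wild}. They give constant accuracy in polynomial time for all-to-all models, including SK \cite{lutz}. To our knowledge, no earlier guarantee for transfer from sizes at most $m$ decays faster than a power of $m$.

In this work, we give a transfer rule whose error decays exponentially in $m$ (Theorem~\ref{th:main}). It covers random QUBO and weighted or unweighted regular MaxCut, the problem classes of \cite{source}, at every depth and every bounded total angle. It removes the optimization at the target size (Theorem~\ref{th:learn}). On large instances, the learned parameters also match instance-by-instance tuning over any fixed grid (Theorem~\ref{th:single}). The training size is optimal among linear rules up to a $\log\log(1/\varepsilon)$ factor (Proposition~\ref{pr:lower}).

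The proof borrows four ideas. The sum over spin paths comes from \cite{fggz,basso}. Iterating a hierarchy of correlations over short time intervals is classical in mean-field theory \cite{spohn,fgs}. Treating an ensemble average as a polynomial in $1/n$ follows \cite{cgtv}. Quadratically spaced extrapolation nodes come from work on Trotter errors \cite{lkw,watson}.

\section{Background}

\subsection{Random QUBO and MaxCut Ensembles}

The mixer is always $H_0=-\sum_i\sigma^x_i$. The \emph{dense} ensembles have problem Hamiltonian
\begin{equation}\label{eq:dense}
H_1=\frac1{\sqrt n}\sum_{1\le i\le j\le n}Q_{ij}\,u(\sigma^z_i)u(\sigma^z_j).
\end{equation}
The $Q_{ij}$ are independent copies of a symmetric variable $Q$ with $\E Q^{2r}\le(2r-1)!!$ for all $r\geq1$. This includes the standard Gaussian and every symmetric law on $[-1,1]$. The choice $u(z)=(1-z)/2$ gives random QUBO. The choice $u(z)=z$ gives SK, up to an additive constant of mean zero. The factor $n^{-1/2}$, which is not used in \cite{source}, keeps the extreme energies of order $n$.

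For \emph{MaxCut} we use the configuration model. Each vertex has $d$ half-edges, and these are paired uniformly at random. We set
\[
H_1=\sum_e h_e,\qquad h_e=-J_e\,\frac{1-\sigma^z_i\sigma^z_j}{2}\quad\text{for an edge $e$ joining $i$ and $j$},
\]
with i.i.d.\ weights $J_e\in[-1,1]$, possibly constant. Loops have $h_e=0$. A size $n$ is \emph{admissible} if $dn$ is even. For the dense ensembles every size is admissible, and we put $d=1$ in bounds.

\subsection{Gap-Informed Schedules}

The QAOA state and its mean energy density are
\[
\ket{\psi}=e^{-i\beta_pH_0}e^{-i\gamma_pH_1}\cdots e^{-i\beta_1H_0}e^{-i\gamma_1H_1}\ket{+}^{\otimes n},
\qquad e_n=\frac1n\,\E\bra{\psi}H_1\ket{\psi}.
\]
Our only assumption on the angles is a bound on the total cost angle:
\begin{equation}\label{eq:total}
T:=\sum_{l=1}^p|\gamma_l|\le\Gamma,\qquad\text{where }\Gamma\ge1.
\end{equation}
Given a gap profile $g$ and $s_l=l/p$, the schedule of \cite{source} is
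\begin{equation}\label{eq:gap}
\gamma_l=\frac{s_l}{p\,\kappa\,g(s_l)^q},\qquad \beta_l=\frac{1-s_l}{p\,\kappa\,g(s_l)^q}.
\end{equation}
Suppose $g$ is continuous and positive, and $(\kappa,q)$ ranges over a compact rectangle with $\kappa>0$. Then \eqref{eq:total} holds with a $\Gamma$ independent of $p$.

\subsection{Transferability of Energy Landscapes}

\emph{Direct transfer} uses $e_m$ as a proxy for $e_n$. More generally, a \emph{linear rule} uses $\sum_jw_je_{n_j}$, with training sizes $n_j\le m$ and weights that do not depend on the angles. Optimizing the proxy loses at most twice its uniform error, so this is the quantity we bound. We allow the target $n=\infty$, with $e_\infty=\lim_n e_n$ and $1/n=0$.

\section{Schedule Extrapolation Framework}

In this section, we state the transfer rule and reduce its analysis to a structural property of the ensembles. That property is verified in Section~\ref{sec:guarantees}.

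\begin{theorem}\label{th:main}
Fix an ensemble and $\Gamma\ge1$. There is a constant $A$, with $\ln A=O(\Gamma^2)$ in the dense case and $\ln A=O(d\Gamma)$ for MaxCut, such that the following holds. For every integer $m\ge A$ there are explicit even sizes $n_0,\dots,n_K\le m$ and explicit polynomials $w_0,\dots,w_K$ such that
\begin{equation}\label{eq:main}
\Big|e_n-\sum_{j=0}^Kw_j(1/n)\,e_{n_j}\Big|\le Ae^{-m/A},\qquad \sum_{j=0}^K|w_j(1/n)|\le2^m,
\end{equation}
for every admissible $n$ with $m\le n\le\infty$, every depth $p$, and all angles satisfying \eqref{eq:total}. The sizes and the polynomials do not depend on $p$ or on the angles.
\end{theorem}

Letting $p\to\infty$ at fixed sizes extends \eqref{eq:main} to continuous annealing, including the schedule $\partial_ts=\kappa g^q(s)$.

\subsection{From the Circuit to a Hierarchy}

We switch on the cost angles one layer after another. For $0\le t\le T$, let
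\[
\gamma_l(t)=\operatorname{sgn}(\gamma_l)\min\Big\{|\gamma_l|,\ \max\Big(0,\,t-\sum_{l'<l}|\gamma_{l'}|\Big)\Big\}.
\]
Let $\ket{\psi_t}$ be the state with these cost angles and all $p$ mixers. Layer $l$ is \emph{active} while $\gamma_l(t)$ varies. We write $R=4\Gamma^2$, and $x$ for a complex variable whose physical value is $1/n$.

\begin{definition}
A \emph{hierarchy} of rate $\lambda$ consists of complex Banach spaces $\A_k$ for $k\ge2$, linear functionals $\omega_{n,t}$ on $\A_k$ for admissible $n\ge k$, and operators $L_k(t,x):\A_k\to\A_{k+1}$, with the following properties.
\begin{itemize}
\item[(H1)] $|\omega_{n,t}(F)|\le\|F\|$, and $\omega_{n,0}=:\omega_0$ does not depend on $n$.
\item[(H2)] If $F\in\A_k$ and $n\ge Rk$, then $\omega_{n,t}(F)=\omega_{n,t'}(F)+\int_{t'}^t\omega_{n,s}(L_k(s,1/n)F)\,ds$.
\item[(H3)] On $|x|\le1/(Rk)$, the operator $L_k(t,x)$ is analytic in $x$, piecewise continuous in $t$, and of norm at most $\lambda k$.
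\end{itemize}
An \emph{observable} of size $b$ is an analytic map $x\mapsto G(x)\in\A_k$ on $|x|\le1/(4R)$, with $k\le4$ and $\|G(x)\|\le b$.
\end{definition}

Elements of $\A_k$ describe correlations of $k$ marked spins, and we call $k$ their \emph{level}.

\begin{proposition}\label{pr:hier}
For each ensemble and all angles satisfying \eqref{eq:total}, there are a hierarchy and an observable with $e_n=\omega_{n,T}(G(1/n))$ for $n\ge4R$. One can take $(\lambda,b)=(6d,d)$ for MaxCut and $(\lambda,b)=(60\Gamma,20\Gamma)$ in the dense case.
\end{proposition}

\subsection{Polynomial Dependence on the Inverse Size}

The series obtained by iterating (H2) converges only for short times. We therefore restart it on successive intervals and double the truncation order each time.

\begin{lemma}\label{le:poly}
Let $G$ be an observable of size $b$. Let $N=\lceil8\lambda\Gamma\rceil$, let $\nu\ge4$ be an integer, and put $K=2^N\nu$. There is a polynomial $P_\nu$ of degree at most $K$ such that
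\[
|\omega_{n,T}(G(1/n))-P_\nu(1/n)|\le b(N+1)2^{-\nu}\qquad\text{for all admissible }n\ge2RK.
\]
\end{lemma}

\begin{proof}
Work in $\bigoplus_k\A_k$ with the sum of the norms, and let $L$ act on each component. Put $t_j=T(1-j/N)$ and $k_j=2^j\nu$, so that $\lambda(t_j-t_{j+1})\le1/8$ and $k_N=K$. For $0\le j<N$ and $|x|\le1/(RK)$, define
\[
I_{j,r}(x)=\int_{t_{j+1}\le s_r\le\dots\le s_1\le t_j}L(s_r,x)\cdots L(s_1,x)\,ds,\qquad D_j(x)=\sum_{r=0}^{k_j-1}I_{j,r}(x),
\]
with $I_{j,0}$ the identity. On levels at most $k_j$ and for $r\le k_j$, (H3) gives
\begin{equation}\label{eq:dyson}
\|I_{j,r}(x)\|\le8^{-r}\binom{k_j+r-1}{r}\le2^{k_j-1}4^{-r}.
\end{equation}
Hence $D_j$ maps levels at most $k_j$ to levels at most $k_{j+1}$, with norm at most $2^{k_j}$.

Let $F$ have level at most $k_j$, and iterate (H2) $k_j$ times. By (H1), the remainder obeys the bound \eqref{eq:dyson} with $r=k_j$. Thus
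\[
|\omega_{n,t_j}(F)-\omega_{n,t_{j+1}}(D_j(1/n)F)|\le2^{-k_j-1}\|F\|.
\]
Set $G_0=G$ and $G_{j+1}=D_jG_j$. Since $k_0+\dots+k_{j-1}=k_j-\nu$, we have $\|G_j\|\le b2^{k_j-\nu}$. Each interval therefore contributes an error of at most $b2^{-\nu-1}$, and the function $f(x)=\omega_0(G_N(x))$ satisfies
\[
|\omega_{n,T}(G(1/n))-f(1/n)|\le bN2^{-\nu-1}.
\]
The function $f$ is analytic and bounded by $b2^{K-\nu}$ on $|x|\le1/(RK)$. Let $P_\nu$ be its Taylor polynomial of degree $K$. For $|x|\le1/(2RK)$, Cauchy's estimates give $|f(x)-P_\nu(x)|\le b2^{K-\nu}\sum_{r>K}2^{-r}=b2^{-\nu}$.
\end{proof}

As $\nu$ is arbitrary, the limit $n\to\infty$ exists, and the lemma also holds at $n=\infty$.

\subsection{Choosing the Training Sizes}

Extrapolation can amplify errors exponentially in $K$, which would overwhelm the accuracy $2^{-\nu}$. The next lemma makes the exponent an arbitrarily small multiple of $K$ while keeping $m$ proportional to $K$.

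\begin{lemma}\label{le:nodes}
Let $1\le a\le K$ be integers and let $m\ge2R(a+K+1)^3/a^2$. For $0\le j\le K$, define
\begin{equation}\label{eq:nodes}
n_j=2\left\lfloor\frac{ma^2}{2(a+j)^2}\right\rfloor,\qquad w_j(x)=\prod_{i\ne j}\frac{x-1/n_i}{1/n_j-1/n_i}.
\end{equation}
Then $2RK\le n_K<\dots<n_0\le m$, and for $0\le x\le1/m$,
\[
\sum_j|w_j(x)|\le24K^3(9K/a)^{2a}.
\]
\end{lemma}

\begin{proof}
We have $ma^2[(a+j)^{-2}-(a+j+\tfrac12)^{-2}]\ge ma^2(a+j+\tfrac12)^{-3}\ge2$. Therefore
\[
y_j:=a\sqrt{m/n_j}\in[a+j,\ a+j+\tfrac12].
\]
The sizes are thus distinct, and $n_K\ge ma^2/(a+K+1)^2\ge2RK$. Since $0\le x\le1/n_i$,
\[
|w_j(x)|\le\prod_{i\ne j}\frac{y_i^2}{|y_i-y_j|(y_i+y_j)}\le\prod_{i\ne j}\frac{(a+i+1)^2}{(|i-j|-\frac12)(2a+i+j)}.
\]
For $0\le s\le K$ we have $\prod_{r=1}^s(1-\frac1{2r})=4^{-s}\binom{2s}{s}\ge1/(2\sqrt K)$. Hence $\prod_{i\ne j}(|i-j|-\frac12)\ge j!(K-j)!/(4K)$. Writing the other products as factorials gives
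\[
|w_j(x)|\le4K(a+K+1)^2\cdot\frac{2(a+j)}{(a+j+1)^2}\cdot\frac{(a+K)!^2}{(K-j)!\,(2a+K+j)!}\cdot\frac{(2a+j-1)!}{j!\,a!^2}.
\]
The first fraction is at most $1$. So is the second, because the central binomial coefficient is the largest. The third is at most $(3K)^{2a-1}(e/a)^{2a}$. With $a+K+1\le3K$, we get $|w_j(x)|\le12K^2(9K/a)^{2a}$. There are $K+1\le2K$ terms.
\end{proof}

\subsection{Derivation of the Transfer Rule}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\lambda,b$ from Proposition~\ref{pr:hier} and $N$ from Lemma~\ref{le:poly}. Set
\[
B=8(N+4),\qquad\Lambda=54R(2^NB)^3,\qquad A=b(N+1)\Lambda.
\]
Then $\ln A=O(\lambda\Gamma)$, as claimed. For $m\ge A$, choose
\[
a=\lfloor m/\Lambda\rfloor,\qquad\nu=Ba,\qquad K=2^N\nu,
\]
and use the sizes and weights \eqref{eq:nodes}. Lemma~\ref{le:nodes} applies because $2R(3K)^3/a^2=\Lambda a\le m$. Moreover $9K/a=9\cdot2^NB\le2^{B/4}$, since $72(N+4)\le256\cdot2^N$ for $N\ge1$. It follows that
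\[
W:=\sum_j|w_j(1/n)|\le24K^32^{\nu/2}.
\]
As $24K^3\le m^3$ and $\nu\le m/54$, this is at most $2^m$.

Lagrange interpolation is exact for $P_\nu$, and Lemma~\ref{le:poly} holds at $n$ and at every $n_j$. The error in \eqref{eq:main} is thus at most
\[
(1+W)\,b(N+1)2^{-\nu}\le25\,b(N+1)(2^NB)^3a^32^{-Ba/2}\le Ae^{-2a}\le Ae^{-m/A}.
\]
Here we used $B\ge40$ and $2a\ge m/\Lambda$.
\end{proof}

The choice $a=1$ gives a variant suited to sampling on hardware. It reaches accuracy $\varepsilon$ with $m=O(\log^3(1/\varepsilon))$, and its weights have total modulus $O(\log^5(1/\varepsilon))$.

\section{Performance Guarantees}\label{sec:guarantees}

\subsection{Variational Framework}

Let $\Theta\subset\mathbb R^D$ be a compact box of hyperparameters. Assume that the map from $\theta\in\Theta$ to the angles satisfies \eqref{eq:total} and is Lipschitz for the $\ell_1$ norm on the angles, with a constant independent of $p$. The family \eqref{eq:gap} has these properties with $D=2$. We may also add a fixed number of parameters describing the profile $g$.

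\begin{theorem}\label{th:learn}
Let $\varepsilon,\delta\in(0,\frac12)$, $m=\lceil A\ln(6A/\varepsilon)\rceil$, and let $n\ge m$ be admissible or infinite. A classical algorithm that simulates only random instances of at most $m$ qubits returns $\hat\theta$ such that, with probability at least $1-\delta$,
\[
e_n(\hat\theta)\le\min_{\theta\in\Theta}e_n(\theta)+\varepsilon.
\]
For a fixed ensemble and family, it uses $p\cdot\mathrm{poly}(1/\varepsilon)\log(1/\delta)$ arithmetic operations, independently of $n$.
\end{theorem}

\begin{proof}
The proxy $\bar e=\sum_jw_j(1/n)e_{n_j}$ is within $\varepsilon/6$ of $e_n$ on all of $\Theta$. At size $n_j$, the triangle inequality gives $\E\|H_1\|^2\le d^2n_j^3$. The derivative of $\braket{H_1}$ in any angle is at most $2\|H_1\|\max(\|H_1\|,n_j)$ in modulus. Hence $\bar e$ is Lipschitz in the angles with constant $2^{m+1}d^2m^2$. Choose a grid with $O((m^22^m/\varepsilon)^D)$ points on which $\bar e$ comes within $\varepsilon/6$ of its minimum.

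At each grid point, estimate each $e_{n_j}$ to accuracy $2^{-m}\varepsilon/6$ by a median of means over random instances. One sample has variance at most $d^2m$ and costs $O(pm^22^m)$ operations by state-vector simulation. Thus $O(m4^m\varepsilon^{-2})$ samples, times a logarithm for the union bound, suffice.

Return the grid point that minimizes the estimated proxy. The extrapolation error and the sampling error each enter twice, and the grid error enters once, for a total of $5\varepsilon/6$. Finally, $2^m$ is polynomial in $1/\varepsilon$.
\end{proof}

\subsection{MaxCut}

We prove Proposition~\ref{pr:hier} by revealing the graph one edge at a time.

Let $\pi$ be a partial pairing of the half-edges of the vertices $1,\dots,k$. Let $O$ be a bounded measurable function from the edge weights of $\pi$ to operators on these $k$ qubits. The space $\A_k$ consists of formal sums $\sum_\pi(\pi,O_\pi)$, with norm $\sum_\pi\sup\|O_\pi\|$. Define
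\[
\omega_{n,t}(\pi,O)=\E\big[\bra{\psi_t}O\ket{\psi_t}\,\big|\,\text{the graph contains }\pi\big].
\]
Since $\ket{\psi_0}$ is $\ket+^{\otimes n}$ up to a phase, (H1) holds.

While layer $l$ is active, put $V=e^{-i(\beta_l+\dots+\beta_p)H_0}$ and $h_e(t)=\operatorname{sgn}(\gamma_l)Vh_eV^\dagger$. This operator acts on the endpoints of $e$ and has norm at most $1$. We have
\[
\frac d{dt}\bra{\psi_t}O\ket{\psi_t}=\sum_e\bra{\psi_t}i[h_e(t),O]\ket{\psi_t},
\]
and only edges touching a marked vertex contribute. Given $\pi$, two specified free half-edges are paired with probability
\[
\eta=\frac1{dn-2|\pi|-1}=\frac{x}{d-(2|\pi|+1)x}.
\]
So (H2) holds if $L_k(t,x)(\pi,O)$ is the sum of the terms $(\pi\cup\{e\},\,i[h_e(t),O])$ over the following edges $e$:
\begin{itemize}
\item each edge of $\pi$, with coefficient $1$;
\item each pair of free marked half-edges, with coefficient $\eta$;
\item each free marked half-edge joined to the first half-edge of vertex $k+1$, with coefficient $d(1-kx)/(d-(2|\pi|+1)x)$.
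\end{itemize}
The last coefficient is $d(n-k)\eta$, because all unmarked half-edges are equivalent by symmetry. Every term is regarded as an element of $\A_{k+1}$.

For $|x|\le1/(4k)$, the denominator $d-(2|\pi|+1)x$ has modulus at least $d/2$. The last two coefficients are then analytic and bounded by $1/(2dk)$ and $5/2$. With $v=dk-2|\pi|$ free half-edges, the moduli of all coefficients sum to at most $|\pi|+v/4+5v/2\le3dk$. Each commutator has norm at most $2\|O\|$, so (H3) holds with $\lambda=6d$.

Finally, let $e_*$ join the first half-edges of vertices $1$ and $2$. There are $dn/2$ edges, and a given half-edge is not in a loop with probability $d(1-x)/(d-x)$. Hence $e_n=\omega_{n,T}(G(1/n))$ with
\[
G(x)=\frac d2\cdot\frac{d(1-x)}{d-x}\,(\{e_*\},h_{e_*}),
\]
which has norm at most $d$ on $|x|\le1/(4R)$. \hfill$\square$

At fixed depth, $e_\infty$ is the value on the $d$-regular tree, by locality of the circuit. The rule for $n=\infty$ therefore also gives the limit for uniformly random simple regular graphs.

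\subsection{Random QUBOs}

We now prove Proposition~\ref{pr:hier} for \eqref{eq:dense}. Here the operators $L_k$ come from averaging over the couplings.

Let $\varphi(y)=\E e^{-iyQ}$. On the complex disc $|y|\le1$, the moment assumption gives $|\varphi(y)-1|\le\sqrt e-1$ and $|\varphi'(y)|\le\sqrt e\,|y|$. As $\varphi$ is even, we can write
\begin{equation}\label{eq:chi}
\varphi'(y)=-y\,\chi(y^2)\,\varphi(y),
\end{equation}
where $\chi$ is analytic and bounded by $\sqrt e/(2-\sqrt e)<5$ on the unit disc. Its Taylor coefficients are therefore at most $5$ in modulus.

Insert the computational basis at every cost layer of the ket and the bra, and at the measurement. Each spin then has a path $z=(z_{-p},\dots,z_p)\in\{\pm1\}^{2p+1}$, where $z_l$ belongs to the ket, $z_{-l}$ to the bra and $z_0$ to the measurement. With $U_l=e^{i\beta_l\sigma^x}$, the path has weight
\[
\mu(z)=\alpha(z_1,\dots,z_p,z_0)\,\overline{\alpha(z_{-1},\dots,z_{-p},z_0)},\qquad
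\alpha(c_1,\dots,c_{p+1})=\frac1{\sqrt2}\prod_{l=1}^p\bra{c_{l+1}}U_l\ket{c_l},
\]
and $\sum_z\mu(z)=1$. For paths $z^1,\dots,z^n$, put
\[
\Phi_{ij}(t)=\sum_{l=1}^p\gamma_l(t)\big[u(z^i_l)u(z^j_l)-u(z^i_{-l})u(z^j_{-l})\big].
\]
Let $\A_k$ be the space of functions of $z^1,\dots,z^k$. Its norm is the sum of the moduli of the coefficients in the multilinear expansion. This norm is submultiplicative and $\|u\|=1$, so $\|\Phi_{ij}\|\le2\Gamma$ and $\|\dot\Phi_{ij}\|\le2$. With $x=1/n$, define
\begin{equation}\label{eq:omega}
\omega_{n,t}(F)=\sum_{z^1,\dots,z^n}F\,\prod_i\mu(z^i)\prod_{i\le j}\varphi\big(\sqrt x\,\Phi_{ij}(t)\big).
\end{equation}

Each factor $\varphi$ is the average of $e^{-i\sqrt xQ_{ij}\Phi_{ij}}$. If $F$ is a monomial, the sum before averaging is an inner product of two unit vectors, namely the circuit states with some $\sigma^z$ gates inserted. Thus $|\omega_{n,t}(F)|\le\|F\|$ for all $F$. At $t=0$ the unmarked paths sum to $1$, which completes (H1).

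By \eqref{eq:chi}, differentiating \eqref{eq:omega} in $t$ multiplies the summand by $-x\sum_{i\le j}M_{ij}$, where
\[
M_{ij}=\chi(x\Phi_{ij}^2)\,\Phi_{ij}\,\dot\Phi_{ij}.
\]
The terms with $i,j>k$ vanish. To see this, let layer $l$ be active. For an unmarked spin, only $\mu$ depends on $z_0$ or on $z_{\pm l'}$ with $l'>l$. Summing over these coordinates forces $z_l=z_{-l}$, by unitarity of $U_p\cdots U_l$. When this holds for both $i$ and $j$, we have $\dot\Phi_{ij}=0$.

For $i\le k$, the $n-k$ choices of $j>k$ contribute equally. Hence (H2) holds with
\begin{equation}\label{eq:L}
L_k(t,x)F=-F\Big(x\sum_{i\le j\le k}M_{ij}+(1-kx)\sum_{i\le k}M_{i,k+1}\Big).
\end{equation}
For $k\ge2$ and $|x|\le1/(Rk)$ we have $\|x\Phi_{ij}^2\|\le\frac12$. Therefore $\chi(x\Phi_{ij}^2)$ is analytic in $x$ with norm at most $10$, and $\|M_{ij}\|\le40\Gamma$. The coefficients in \eqref{eq:L} have total modulus at most $k/4+5k/4$. This proves (H3) with $\lambda=60\Gamma$.

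For the energy, we use $\E[Qe^{-iyQ}]=-iy\chi(y^2)\varphi(y)$. It gives
\begin{equation}\label{eq:psi}
e_n=x^2\sum_{i\le j}\omega_{n,T}(\Psi_{ij}),\qquad\Psi_{ij}=-i\,u(z_0^i)u(z_0^j)\,\Phi_{ij}(T)\,\chi\big(x\Phi_{ij}(T)^2\big),
\end{equation}
with $\|\Psi_{ij}\|\le20\Gamma$. By symmetry, we can take $G(x)=\frac{1-x}2\Psi_{12}+x\Psi_{11}$, whose norm is at most $20\Gamma$ on $|x|\le1/(4R)$. \hfill$\square$

\subsection{Individual Instances}

In \cite{source} the hyperparameters are tuned separately on each instance. We now bound what such tuning can gain over a given set of candidates.

\begin{theorem}\label{th:single}
There is a constant $C$, depending only on $\Gamma$ and $d$, such that for all angles satisfying \eqref{eq:total} and all admissible $n$,
\[
|e_n-e_\infty|\le C/n,\qquad \E\bra\psi(H_1/n-e_n)^2\ket\psi\le C/n.
\]
Let $X(\theta)=\bra{\psi(\theta)}H_1\ket{\psi(\theta)}/n$ on a fresh random instance. If $\hat\theta$ satisfies the conclusion of Theorem~\ref{th:learn}, then for every finite set $\Theta_0\subset\Theta$,
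\[
\E X(\hat\theta)\le\E\min_{\theta\in\Theta_0}X(\theta)+\varepsilon+\sqrt{C|\Theta_0|/n}.
\]
\end{theorem}

\begin{proof}
Bounded values of $n$ are absorbed in $C$, since $\E\|H_1\|^2\le d^2n^3$.

\emph{Rate.} We prove the first bound for every observable. Apply Lemma~\ref{le:nodes} with $a=1$, $K=2^N(\nu+1)$ and $m=m_\nu:=\lceil2R(K+2)^3\rceil$. By Lemma~\ref{le:poly}, $P_{\nu+1}-P_\nu$ is $O(2^{-\nu})$ at the nodes. It is therefore $O(\nu^52^{-\nu})$ on $[0,1/m_\nu]$. Markov's inequality for polynomials bounds its derivative there by $2K^2m_\nu$ times its maximum, which is $O(\nu^{10}2^{-\nu})$. These bounds are summable, and the coefficients of $P_4$ are bounded by Cauchy's estimates.

Let $\nu$ be the largest integer with $m_\nu\le n$. Telescoping gives $|P_\nu(1/n)-P_\nu(0)|=O(1/n)$. Since $\nu$ is of order $n^{1/3}$, the error in Lemma~\ref{le:poly} is also $O(1/n)$.

\emph{Factorization.} Write $F\otimes F'$ for the product of $F$ and $F'$ placed on disjoint sets of marked spins, and put
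\[
c_{n,t}(F,F')=\omega_{n,t}(F\otimes F')-\omega_{n,t}(F)\,\omega_{n,t}(F').
\]
In both constructions $c_{n,0}=0$, and $L(t,0)$ obeys the Leibniz rule on $F\otimes F'$, up to relabeling spins. Also $L(t,1/n)=L(t,0)+O(1/n)$ at each fixed level. Let $\zeta_k(t)\le2$ be the limit superior in $n$ of the supremum of $|c_{n,t}|$ over unit $F,F'$ whose levels sum to $k$. Then (H2) and Fatou's lemma give
\[
\zeta_k(t)\le\zeta_k(t')+\lambda k\int_{t'}^t\zeta_{k+1}(s)\,ds.
\]
Suppose all $\zeta_k(t')$ vanish and $0\le t-t'\le1/(8\lambda)$. Iterating $r$ times as in \eqref{eq:dyson} gives $\zeta_k(t)\le2^k4^{-r}$ for every $r$. Hence all $\zeta_k$ vanish on $[0,T]$.

\emph{Second moment.} Expanding $H_1^2$ over pairs of edges gives
\[
\E\braket{H_1^2}/n^2=\omega_{n,T}\big(G(1/n)\otimes G(1/n)\big)+O(1/n).
\]
For MaxCut, this holds because two random edges are disjoint non-loops with probability $1-O(1/n)$. In the dense case, two distinct index pairs contribute $x^4\omega_{n,T}(\Psi_{ij}\Psi_{i'j'})$, as in \eqref{eq:psi}. Only $O(n^3)$ of these terms have a repeated index. The equal pairs contribute at most $x^3n^2$ in total.

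The observable $G\otimes G$ has level $4$. Its value converges at rate $O(1/n)$ by the first step, and its limit is $e_\infty^2$ by the second. This proves the variance bound.

Finally, $\E(X(\theta)-e_n(\theta))^2\le C/n$ by Jensen's inequality. Thus $\E\max_{\Theta_0}|X-e_n|\le\sqrt{C|\Theta_0|/n}$, which gives the last claim.
\end{proof}

\subsection{Performance Difference with Direct Transfer}

Lastly, we show that several sizes are needed and that the exponential rate is nearly optimal. For the Gaussian SK model at $p=1$, the formula of \cite{fggz} reads, with our sign for the mixer,
\begin{equation}\label{eq:p1}
e_n(\gamma,\beta)=-\Big(1-\frac1n\Big)\,\gamma\sin(4\beta)\,e^{-2\gamma^2(1-1/n)}.
\end{equation}

\begin{proposition}\label{pr:lower}
In this model, every linear rule with $r$ distinct sizes $n_1,\dots,n_r\le m$ satisfies
\[
\max_{0\le\gamma\le1}\Big|e_\infty(\gamma,\tfrac\pi8)-\sum_{j=1}^rw_je_{n_j}(\gamma,\tfrac\pi8)\Big|\ge e^{-2}(4rm)^{-r}.
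\]
\end{proposition}

\begin{proof}
Put $y=2\gamma^2\in[1,2]$. By \eqref{eq:p1}, the error equals $\gamma e^{-y}|f(y)|\ge e^{-2}|f(y)|$, where
\[
f(y)=1-\sum_jw_j(1-1/n_j)e^{y/n_j}.
\]
Let $S$ be the shift $y\mapsto y+1/r$ and let $\rho_j=e^{1/(rn_j)}<3$. The operator $\prod_j(S-\rho_j)$ annihilates every exponential in $f$. Evaluating its action at $y=1$ gives
\[
(rm)^{-r}\le\prod_j|1-\rho_j|\le4^r\max_{[1,2]}|f|.\qedhere
\]
\end{proof}

With $r=1$, the error is $\Omega(1/m)$, so the rate in Theorem~\ref{th:single} is sharp. Since $r\le m$, no linear rule has error below $e^{-2}(2m)^{-2m}$. Accuracy $\varepsilon$ thus requires $m=\Omega(\log(1/\varepsilon)/\log\log(1/\varepsilon))$, whereas Theorem~\ref{th:main} achieves it with $m=O(\log(1/\varepsilon))$.

The bias of direct transfer also affects the optimum. At size $m$, \eqref{eq:p1} is minimized by $\beta=\pi/8$ and $\gamma^2=m/(4(m-1))$. Using these angles at $n=\infty$ loses $(1+o(1))/(8\sqrt e\,m^2)$ in energy density. Copying optimal angles therefore needs $\Omega(\varepsilon^{-1/2})$ training qubits here, exponentially more than in Theorem~\ref{th:learn}.

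\section{Conclusion}

We proved that the mean QAOA landscape of large random QUBO, SK and regular MaxCut instances is determined, up to an error exponentially small in $m$, by its values at sizes at most $m$. For gap-informed schedules, this gives a near-optimal choice of hyperparameters at any depth, with no optimization at the target size.

The guarantee is asymptotic. Our constant $A$ is very large and grows exponentially with $\Gamma^2$ or $d\Gamma$, so it does not certify the transfer from $10$ to $20$ qubits observed in \cite{source}. It also gives little when the total angle grows in proportion to a large depth. We compare with the best schedule in a given family and do not bound that schedule's approximation ratio. No simulations were performed.

Two questions remain open: whether $A$ can be made polynomial in $\Gamma$, and whether the $\log\log(1/\varepsilon)$ gap in the training size can be closed.

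\end{document}
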